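\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\title{A short proof of the multicolor theorem on unavoidable patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\varepsilon}
\newcommand{\expected}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the edges of $K_n$ are colored with $r$ colors, each used on at least an $\ep$ fraction of them. Bowen, Lamaison and M\"uyesser proved that if $n\geq \ep^{-c(r)k}$, then there are disjoint monochromatic $k$-cliques, any two of them joined in a single color, which together span all $r$ colors. We derive this theorem from one short lemma, whose proof uses only Ramsey's theorem, convexity and a union bound. The argument also lowers $c(r)$ from super-exponential in $r$ to $O(r^3)$. This settles the problem, posed by those authors, of making $c(r)$ sub-exponential.
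\end{abstract}

\section{Introduction}
Ramsey's theorem finds a monochromatic clique in every edge-coloring of a large complete graph. In its standard quantitative form, which goes back to Erd\H{o}s and Szekeres \cite{ES}, it says that for $r\geq 2$ every $r$-edge-colored complete graph on at least $r^{rk}$ vertices has a monochromatic clique on $k$ vertices. A subgraph showing several colors can only be forced if none of the colors is too rare.

\begin{definition}
An $r$-coloring of the edges of $K_n$ is \emph{$\ep$-balanced} if every one of the $r$ colors is used at least $\ep\binom{n}{2}$ times.
\end{definition}

The patterns that such colorings must contain were identified by Bowen, Lamaison and M\"uyesser \cite{BLM}.

\begin{definition}
An $r$-edge-colored complete graph is \emph{$(r,k)$-unavoidable} if its vertices can be split into blocks of size $k$ so that:
\begin{enumerate}
  \item each block is a monochromatic clique, and the edges between any two given blocks have a single color;
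  \item the graph uses all $r$ colors;
  \item deleting any one block makes some color disappear.
\end{enumerate}
Let $\mathcal{F}^r_k$ be the family of these graphs, and let $R^r_\ep(\mathcal{F}^r_k)$ be the least $N$ such that, for all $n\geq N$, every $\ep$-balanced $r$-coloring of $K_n$ contains a member of $\mathcal{F}^r_k$.
\end{definition}

For two colors, the finiteness of this number was a conjecture of Bollob\'as. Cutler and Mont\'agh \cite{CM} confirmed it, and Fox and Sudakov \cite{FS} obtained the bound $\ep^{-O(k)}$, which has the right order in the exponent. The main theorem of \cite{BLM} is that $R^r_\ep(\mathcal{F}^r_k)\leq \ep^{-c(r)k}$ for any number of colors. Its proof goes through two dependent random choice lemmas, two iterated forms of the second lemma, and two further rounds of pigeonholing. The constant $c(r)$ it produces exceeds $r^r$, and the Discussion section of \cite{BLM} asks for one that is sub-exponential in $r$. We give a much shorter proof, which also provides such a constant.

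\begin{theorem}\label{thm:main}
For all integers $r\geq 2$ and $k\geq 1$ and all $0<\ep<1/r$,
$$R^r_\ep(\mathcal{F}^r_k)\leq \ep^{-132r^3k}.$$
\end{theorem}

(With one color there is nothing to find beyond a clique on $k$ vertices.) We have not tried to optimize the number $132$. A power of $r$ is needed in the exponent, as we show in Section \ref{sec:discussion}.

Several later papers return to this theorem. Bowen, Hansberg, Montejano and M\"uyesser \cite{BHMM} ran the argument of \cite{BLM} for sparse color classes. Gir\~ao and Hancock \cite{GH} proved their conjecture that $Cn^{2-1/k}$ edges of each color suffice for large $n$, where $C$ depends on both $r$ and $k$. Kam\v{c}ev and M\"uyesser \cite{KM} observed that a colored version of Nikiforov's blow-up theorem \cite{Nik} gives a concise proof of finiteness, but their bound is exponential in a power of $1/\ep$ and so does not recover $\ep^{-c(r)k}$.

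Our proof draws on three earlier ideas. Combining dependent random choice (see \cite{DRC}) with Ramsey's theorem is the approach of \cite{FS} and \cite{BLM}. Starting from a small colored pattern that occurs often is the approach of \cite{KM}. Closest to our argument is the work of Gir\~ao, Hunter and Wigderson \cite{GHW} on blow-ups of triangle-free graphs. They apply dependent random choice to an auxiliary graph on tuples of vertices, and exploit the fact that its common neighborhoods on one side are product sets. We arrange for \emph{both} sides to have this property, by prescribing only the colors between two halves of the blocks. Each half is then supplied by induction.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
It is enough to find blocks satisfying the first two conditions in the definition of $\mathcal{F}^r_k$, since a minimal subcollection spanning all the colors then satisfies the third. We will find a pair of blocks $A_i,B_i$ joined in color $i$ for each $i$. In \cite{BLM}, the blocks $A_i$ are chosen before the colors from $A_i$ to the other $B_j$ are known, and have to be shrunk afterwards by a factor of $r^r$. Here all these colors are fixed first, and no block is ever shrunk.

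Fix $r,k\geq 2$, a real number $q\geq r+1$, and an $r$-edge-colored complete graph with vertex set $V$. Write $\chi(u,v)\in[r]$ for the color of the edge $uv$, and put $\chi(v,v)=0$. Thus $\chi$ takes at most $q$ values. The \emph{density} of a value $c$ between two sets $U,W\subseteq V$, which may overlap, is the proportion of pairs in $U\times W$ on which $\chi$ equals $c$.

Call a sequence $(A_1,\dots,A_t)$ of $k$-subsets of $V$ \emph{homogeneous} if each $A_i$ is a monochromatic clique and $\chi$ is constant on $A_i\times A_j$ whenever $i\neq j$. In that case we also call the product $A_1\times\dots\times A_t$ a \emph{homogeneous box}. The sets in a homogeneous sequence are automatically disjoint: as $k\geq2$, the constant value of $\chi$ on $A_i\times A_j$ cannot be $0$.

\begin{lemma}\label{lem:main}
Let $t\in\{1,2,4,\dots\}$ and $n\geq q^{(8t^3+2rt)k}$. Let $X_1,\dots,X_t,Y_1,\dots,Y_t\subseteq V$ be sets of size $n$, and for each $i$ let $c_i$ be a value of density at least $1/q$ between $X_i$ and $Y_i$. Then there is a homogeneous sequence $(A_1,\dots,A_t,B_1,\dots,B_t)$ such that $A_i\subseteq X_i$, $B_i\subseteq Y_i$ and $\chi=c_i$ on $A_i\times B_i$ for each $i$.
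\end{lemma}

\begin{proof}
We use induction on $t$. Put $X=X_1\times\dots\times X_t$ and $Y=Y_1\times\dots\times Y_t$. We first claim that
\begin{equation}\label{eq:box}
\text{every product set of size at least $n^{t-1/2}$ in $X$ or in $Y$ contains a homogeneous box.}
\end{equation}
Indeed, each of the $t$ factors of such a set has size at least $\sqrt n\geq q^{(t^3+rt)k}$. If $t=1$, apply Ramsey's theorem. If $t\geq2$, trim the factors to size $\lceil\sqrt n\rceil$, split them into $t/2$ pairs, and apply the induction hypothesis with the most frequent value of $\chi$ on each pair.

Next we fix the colors between the two halves. For uniformly random $x\in X$ and $y\in Y$, the $t$ events $\chi(x_i,y_i)=c_i$ are independent, so they all hold with probability at least $q^{-t}$. Each of the $t^2-t$ numbers $\chi(x_i,y_j)$ with $i\neq j$ has at most $q$ possible values. Hence there is a matrix $(c_{ij})$ with $c_{ii}=c_i$ for which the bipartite graph with sides $X$ and $Y$ defined by
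$$x\sim y\quad\Longleftrightarrow\quad \chi(x_i,y_j)=c_{ij}\ \text{ for all } i,j\in[t]$$
has density at least $q^{-t^2}$. Write $N(\cdot)$ for common neighborhoods in this graph. For fixed $y$, the relation $x\sim y$ constrains each coordinate of $x$ separately, and vice versa. So all common neighborhoods, on either side, are product sets.

Suppose that some homogeneous box $A=A_1\times\dots\times A_t\subseteq X$ has $|N(A)|\geq n^{t-1/2}$. By \eqref{eq:box}, $N(A)$ contains a homogeneous box $B_1\times\dots\times B_t$. Then $\chi=c_{ij}$ on $A_i\times B_j$ for all $i,j$, and we are done.

Suppose instead that there is no such $A$. Let $S$ consist of $s=2tk+1$ independent uniformly random elements of $Y$. There are at most $n^{tk}$ homogeneous boxes $A\subseteq X$, and each lies in $N(S)$ with probability $(|N(A)|/|Y|)^s<n^{-s/2}$. So the probability that $N(S)$ contains one is at most $n^{tk-s/2}=n^{-1/2}$. When it contains none, \eqref{eq:box} gives $|N(S)|/|X|<n^{-1/2}$. By convexity, we conclude that
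$$q^{-t^2s}\leq \frac{1}{|X|}\sum_{x\in X}\left(\frac{|N(x)|}{|Y|}\right)^{s}=\expected\left[\frac{|N(S)|}{|X|}\right]\leq 2n^{-1/2}.$$
Thus $\sqrt n\leq 2q^{t^2s}\leq 2q^{3t^3k}\leq q^{4t^3k}$, contrary to the assumption on $n$.
\end{proof}

The theorem is the case of the lemma in which every set is the whole of $V$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t$ be the power of two with $r\leq t<2r$, and let $q=\ep^{-2}$, so that $q>r^2\geq r+1$. Consider an $\ep$-balanced coloring of a complete graph whose vertex set $V$ has size $n\geq q^{(8t^3+2rt)k}$. If $k=1$, the single vertices are blocks spanning all the colors, so assume $k\geq 2$.

Every color has density at least $\ep(n-1)/n\geq\ep/2\geq 1/q$ between $V$ and $V$. Apply Lemma \ref{lem:main} with $X_i=Y_i=V$ and $c_i=\min\{i,r\}$. This gives a homogeneous sequence spanning all $r$ colors, and a minimal subsequence that still spans them all induces a member of $\mathcal{F}^r_k$. Finally, $8t^3+2rt<64r^3+4r^2\leq 66r^3$, so
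$$R^r_\ep(\mathcal{F}^r_k)\leq\left\lceil q^{(8t^3+2rt)k}\right\rceil\leq q^{66r^3k}=\ep^{-132r^3k}.\qedhere$$
\end{proof}

\section{Discussion}\label{sec:discussion}
Let $c^*(r)$ be the infimum of all $c$ such that $R^r_\ep(\mathcal{F}^r_k)\leq\ep^{-ck}$ for every $k$ and every $0<\ep<1/r$. The usual random coloring shows that the polynomial growth in Theorem \ref{thm:main} cannot be replaced by anything slower than a power of $r$.

\begin{proposition}
For every $r\geq2$ we have $\sqrt r/2\leq c^*(r)\leq 132r^3$.
\end{proposition}

\begin{proof}
Only the lower bound remains. A collection of $t$ blocks spans at most $\binom{t+1}{2}\leq t^2$ colors, so every member of $\mathcal{F}^r_k$ contains a homogeneous sequence of length $m=\lceil\sqrt r\rceil$. Fix $\ep<1/r$, let $n=\lfloor r^{mk/2-1}\rfloor$, and color the edges of $K_n$ independently and uniformly at random. The expected number of homogeneous sequences of length $m$ is at most
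$$n^{mk}\,r^{m^2-\binom{mk}{2}}\leq r^{m^2-mk/2},$$
which tends to $0$ as $k\to\infty$. By the law of large numbers, the coloring is $\ep$-balanced with probability tending to $1$. Hence $R^r_\ep(\mathcal{F}^r_k)>r^{mk/2-1}$ for large $k$, and so $c^*(r)\log(1/\ep)\geq (m/2)\log r$. Now let $\ep$ tend to $1/r$.
\end{proof}

\begin{question}
What is the order of magnitude of $c^*(r)$?
\end{question}

Our argument does not recover the exponent $2-1/k$ of Gir\~ao and Hancock \cite{GH} for sparse color classes. It is natural to ask for a single bound that implies both their result and an estimate of the form $\ep^{-c(r)k}$.

\begin{question}
Is there, for each $r\geq 2$, a constant $C_r$ such that $R^r_\ep(\mathcal{F}^r_k)\leq (C_r/\ep)^k$ for all $k$ and all $0<\ep<1/r$?
\end{question}

\end{document}
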